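\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
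\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}

\title[Isometric embeddings between Schatten classes]{Isometric Embeddings of $S_q^m$ into $S_p^n$ in Finite and Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46L51, 47B10}

\begin{document}

\begin{abstract}
Let $0<p,q\le\infty$ with $p\ne q$ and $q\ne2$, and let the dimensions $m\ge2$ and $n$ be finite or infinite. We prove that $\Sp_q^m$ admits a complex-linear isometric embedding into $\Sp_p^n$ if and only if $p<q<2$, $m$ is finite, and $n$ is infinite. The main point is the existence of these embeddings. It shows that the classification of Xu, Zhang, and Liu for finite-dimensional targets does not persist in infinite dimensions. For $q=2$ we find the least target size whenever $p$ is not an even integer, including $p=\infty$: the space $\ell_2^d$ embeds into $\Sp_p^n$ exactly when $d\le n$. The least size of a finite target for a Hilbertian source with $p\in\{4,6,8,\dots\}$ is not determined; we give partial results for it.
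\end{abstract}

\maketitle

\section{Introduction and principal results}

The norm of a finite matrix is built from finitely many algebraic functions of its entries, and this makes isometric embeddings into matrix spaces rigid. In a noncommutative $L_p$ space with a diffuse trace, the norm is an integral, and stable laws supply many embeddings. The Schatten classes of an infinite-dimensional Hilbert space lie between these two settings, since their norms are countable sums. To decide the embedding problem for them, one has to know which integrals of norms can be rewritten, without error, as series.

For $0<p<\infty$ and $1\le n\le\infty$, let $\Sp_p^n$ be the space of compact operators $A$ on $\ell_2^n$ with
\[
 \norm{A}_p^p=\sum_j s_j(A)^p<\infty,
\]
where $s_j(A)$ are the singular values and $\ell_2^\infty=\ell_2$. The space $\Sp_\infty^n$ consists of all compact operators, with the norm $\norm{\cdot}_\op$. Scalars are complex, and $X\hookrightarrow Y$ means that there is a \emph{complex-linear} isometry from $X$ into $Y$.

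Chattopadhyay, Pradhan, and Skripka \cite[Problem~1.1]{CPS} ask for all parameters with $\Sp_q^m\hookrightarrow\Sp_p^n$, and their Problem~3.1 lists the cases then open. Negative answers in large ranges are due to Ray \cite{Ray}, to Chattopadhyay, Hong, Pal, Pradhan, and Ray \cite{CHPPR}, and to Chattopadhyay, Hong, Pradhan, and Ray \cite{CHPR}. The case $m=n=\infty$, $p,q\ge1$ is settled in \cite[Theorem~2.18]{CPS}. Recently, Xu, Zhang, and Liu \cite[Theorems~1.1 and~1.2]{XZL} proved that
\begin{align}
 &\ell_q^2\not\hookrightarrow\Sp_p^\infty
 &&\text{if }0<p\le2<q\le\infty,\label{eq:XZL1}\\
 &\ell_q^2\hookrightarrow\Sp_p^n\iff q\in\{p,2\}
 &&\text{if }0<p<\infty,\ 2\le n<\infty.\label{eq:XZL2}
\end{align}
They left open the remaining infinite-dimensional ranges and the least target size for a Hilbertian source. In the positive direction, Junge \cite{Junge} embedded Schatten $q$-classes isometrically into noncommutative $L_p$ spaces for $p<q<2$; see also \cite{HJSZ}. The target algebras in that construction are not atomic. By approximation one obtains embeddings of $\Sp_q^m$ into $\Sp_p^\infty$ with distortion arbitrarily close to one. Our first result is that the distortion can be removed.

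\begin{theorem}\label{thm:embed}
Let $0<p<q<2$ and $m<\infty$. There are linear maps $T_k:M_m(\C)\to M_{n_k}(\C)$, $k\ge1$, such that
\[
 \norm{x}_q^p=\sum_{k=1}^\infty\norm{T_kx}_p^p
 \qquad\text{for every }x\in M_m(\C).
\]
In particular, $\Sp_q^m\hookrightarrow\Sp_p^\infty$.
\end{theorem}

For example, the trace class contains an isometric copy of $\Sp_q^m$ for every $1<q<2$ and every finite $m$. By \eqref{eq:XZL2}, no $\Sp_1^n$ with $n$ finite contains even $\ell_q^2$.

The second result concerns Hilbertian sources. Placing a vector in the first row of a matrix shows that $\ell_2^n\hookrightarrow\Sp_p^n$ for every $p$.

\begin{theorem}\label{thm:hilbert}
Let $d,n$ be finite, and suppose that $0<p\le\infty$ is not an even integer. Then $\ell_2^d\hookrightarrow\Sp_p^n$ if and only if $d\le n$.
\end{theorem}

This has no counterpart for embeddings with small distortion. For instance, $\Sp_1^n$ has almost Euclidean subspaces of dimension proportional to $n^2$ \cite{FLM}. For $p=\infty$, the closest earlier results are the bounds of Kummer \cite{Kummer} and of Li and Shu \cite{LiShu} on linear matrix inequalities describing a ball. An isometry $\ell_2^d\to\Sp_\infty^n$ gives a real symmetric description of size $4n$ of the ball in $\R^{2d}$, and the bound of \cite{LiShu} applied to it yields $d\le2n$.

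Together with the obstructions of Section~\ref{sec:class}, these theorems give the following classification.

\begin{theorem}\label{thm:main}
Let $0<p,q\le\infty$, $p\ne q$, $2\le m\le\infty$, and $1\le n\le\infty$.
\begin{enumerate}
\item If $q\ne2$, then $\Sp_q^m\hookrightarrow\Sp_p^n$ if and only if
\[
 p<q<2,\qquad m<\infty,\qquad n=\infty.
\]
\item If $q=2$ and $p\notin\{4,6,8,\dots\}$, then $\Sp_2^m\hookrightarrow\Sp_p^n$ if and only if $n\ge m^2$.
\end{enumerate}
In particular, $\ell_q^2\hookrightarrow\Sp_p^\infty$ with $q\ne p$ if and only if $q=2$ or $p<q<2$.
\end{theorem}

The proof of Theorem~\ref{thm:embed} has two parts. In Section~\ref{sec:series} we show that every function close to $|x|^p$ in a suitable $C^\ell$ norm is a series of $p$th powers of Euclidean norms. Such a function can absorb a summable sequence of smooth approximation errors. In Section~\ref{sec:stable} we split $\norm{x}_q^p$, which is not smooth, into countably many smooth pieces. Each piece can be approximated by matrix norms, and one of them is close enough to Euclidean to absorb all the errors. Theorem~\ref{thm:hilbert} is proved in Section~\ref{sec:euclid} by dimension counts in complex algebraic geometry.

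\medskip
\noindent\textbf{Scope of the answers.}
Theorem~\ref{thm:main} decides whether $\Sp_q^m\hookrightarrow\Sp_p^n$, for $p\ne q$, in every case except
\begin{equation}\label{eq:open}
 q=2,\qquad p\in\{4,6,8,\dots\},\qquad n<m^2<\infty.
\end{equation}
For these parameters we prove only Proposition~\ref{prop:even}. Real-linear embeddings are not considered.

\section{Series of Euclidean norms}\label{sec:series}

Throughout this section $0<p<2$, and $E$ is a complex Euclidean space of dimension $d<\infty$ with norm $|\cdot|$. Let $\Sigma$ be its unit sphere and $\sigma$ the normalized surface measure. Put $\ell=2d+3$. Let $\XX$ be the real Banach space of functions $f:E\to\R$ that are of class $C^\ell$ on $E\setminus\{0\}$ and satisfy $f(zx)=|z|^pf(x)$ for $z\in\C$, with the norm
\[
 \norm{f}_\XX=\max_{0\le k\le\ell}\ \sup_{x\in\Sigma}\norm{D^kf(x)}.
\]
We write $\psi(x)=|x|^p$. A function on $\Sigma$ is \emph{circular} if it is invariant under multiplication by unimodular scalars.

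The first lemma is a form of the known fact that smooth perturbations of a Euclidean norm embed into $L_p$; see Schneider \cite{Schneider} and Koldobsky \cite{Koldobsky}.

\begin{lemma}\label{lem:density}
There is a bounded linear map $f\mapsto g_f$ from $\XX$ to the real circular functions in $C(\Sigma)$ such that
\[
 f(x)=\int_\Sigma|\ip xu|^pg_f(u)\,d\sigma(u)\qquad(x\in E),
\]
and $g_\psi$ is a positive constant.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(1,2)$ with $\int\chi(r)\,dr/r=1$, and put $h(x)=\chi(|x|)f(x)$. Homogeneity gives
\begin{equation}\label{eq:scales}
 f(x)=\int_0^\infty h(rx)\,r^{-1-p}\,dr.
\end{equation}
The function $h$ is real, of class $C^\ell$, compactly supported, and invariant under unimodular scalars. Its Fourier transform on $E\cong\R^{2d}$ is therefore real, continuous, and invariant in the same sense, and
\[
 |\hat h(\xi)|\le C\norm{f}_\XX(1+|\xi|)^{-\ell}.
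\]
Since $h(0)=0$, Fourier inversion, suitably normalized, reads
\[
 h(x)=-\int_E\hat h(\xi)\bigl(1-\cos\re\ip x\xi\bigr)\,d\xi .
\]
Insert this in \eqref{eq:scales} and use $\int_0^\infty(1-\cos ra)r^{-1-p}\,dr=c_1|a|^p$. Fubini's theorem applies because $\ell>2d+p$. After averaging over $\xi\mapsto e^{i\theta}\xi$, we obtain
\[
 f(x)=-c_2\int_E\hat h(\xi)\,|\ip x\xi|^p\,d\xi .
\]
Polar coordinates give the required formula with
\[
 g_f(u)=-c_3\int_0^\infty\hat h(ru)\,r^{2d+p-1}\,dr .
\]
The decay of $\hat h$ shows that $g_f$ is continuous and $\norm{g_f}_\infty\le C'\norm f_\XX$. For $f=\psi$, the function $h$ is radial, so $g_\psi$ is constant. The constant is positive because $\psi$ is.
\end{proof}

The next step replaces the integral by a series. The idea comes from the representation of positive continuous functions by series of Poisson kernels with positive coefficients, studied by Bonsall and Walsh \cite{BW} and by Hayman and Lyons \cite{HL}.

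\begin{lemma}\label{lem:series}
If $g\in C(\Sigma)$ is circular and strictly positive, there are linear maps $R_k:E\to E$ with
\[
 \int_\Sigma|\ip xu|^pg(u)\,d\sigma(u)=\sum_{k=1}^\infty|R_kx|^p\qquad(x\in E).
\]
\end{lemma}

\begin{proof}
Let $R$ be positive definite. Compute $\int_E|\ip x\xi|^pe^{-|R^{-1}\xi|^2}d\xi$ once in polar coordinates and once by the substitution $\xi=R\eta$. This gives
\begin{equation}\label{eq:ellipsoid}
 \int_\Sigma|\ip xu|^p\,|R^{-1}u|^{-2d-p}\,d\sigma(u)=c_R|Rx|^p,\qquad c_R>0.
\end{equation}
For $a\in\Sigma$ and $s\ge1$, choose $R$ with $R^{-2}=I+s(I-aa^*)$. The density in \eqref{eq:ellipsoid} becomes
\[
 K_s(a,u)=\bigl(1+s(1-|\ip ua|^2)\bigr)^{-d-p/2}.
\]
The integral $J_s=\int K_s(a,u)\,d\sigma(a)$ does not depend on $u$. The set of $a$ with $1-|\ip ua|^2\le1/s$ has measure $s^{1-d}$, so $J_s\ge2^{-d-p/2}s^{1-d}$. On the set where $1-|\ip ua|^2\ge\varepsilon$, we have $K_s\le(s\varepsilon)^{-d-p/2}=o(J_s)$. Since $g$ is circular and uniformly continuous, it follows that
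\[
 J_s^{-1}\int_\Sigma K_s(a,u)g(a)\,d\sigma(a)\longrightarrow g(u)
 \quad\text{uniformly in $u$ as }s\to\infty .
\]
Fix a large $s$ and replace the integral by a fine Riemann sum. As $\min g>0$, we obtain a finite positive combination $g_1$ of functions $K_s(a,\cdot)$ that is so close to $g/2$ that
\[
 \tfrac14g\le g_1\le\tfrac34g .
\]
The remainder $g-g_1$ is again continuous, circular, and strictly positive, and it is at most $\frac34g$. Iteration gives a uniformly convergent expansion $g=\sum_jg_j$. Integrate it term by term and apply \eqref{eq:ellipsoid}.
\end{proof}

\begin{definition}
Let $\cC$ be the set of finite-valued functions on $E$ of the form $\sum_k\norm{T_kx}_p^p$, where $(T_k)$ is a finite or countable family of linear maps from $E$ into matrix spaces. Let $\cA$ be the closure of $\cC\cap\XX$ in $\XX$.
\end{definition}

Rectangular matrices are allowed, since they can be padded with zeros. The set $\cC$ is a convex cone, closed under pointwise convergent series, and $\cA$ is a closed convex cone. If $F\in\cC$, then $Tx=\bigoplus_kT_kx$ defines a linear map $E\to\Sp_p^\infty$ with $\norm{Tx}_p^p=F(x)$.

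\begin{proposition}\label{prop:absorb}
There is $\delta=\delta(d,p)>0$ with the following property. Suppose that
\[
 F=f_0+\sum_{k\ge1}f_k
\]
converges pointwise, where $f_0\in\XX$, $\norm{f_0-\psi}_\XX<\delta$, and $f_k\in\cA$ for $k\ge1$. Then $F\in\cC$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:density}, there is $\delta>0$ such that $g_f$ is strictly positive whenever $\norm{f-\psi}_\XX<\delta$. Every such $f$ belongs to $\cC$ by Lemma~\ref{lem:series}, because $|R_kx|$ is the Schatten norm of the one-column matrix $R_kx$.

Choose $h_k\in\cC\cap\XX$ with $\sum_{k\ge1}\norm{f_k-h_k}_\XX<\delta-\norm{f_0-\psi}_\XX$. Then
\[
 f=f_0+\sum_{k\ge1}(f_k-h_k)
\]
lies in $\XX$, within distance less than $\delta$ of $\psi$. Hence $f\in\cC$, and $F=f+\sum_{k\ge1}h_k\in\cC$.
\end{proof}

\section{Stable series and the isometric embedding}\label{sec:stable}

We use the series representation of stable laws \cite{LWZ}, with a matrix repeated in independent tensor factors. This way of passing from the exponent $q$ to the exponent $p$ is due to Junge \cite{Junge}. What we need in addition is uniform control of derivatives.

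Fix $0<p<q<2$ and $m<\infty$, and put $\alpha=q/2$ and $\beta=p/2$. Write $\tr$ for the normalized trace on any matrix algebra. We apply Section~\ref{sec:series} to $E=M_m(\C)$ with $|x|^2=\tr(x^*x)$.

Let $\Delta\subset\ell_1$ be the set of nonnegative sequences $t=(t_0,t_1,\dots)$ with sum one. Let $I_1,I_2,\dots$ be independent and uniformly distributed on $\{1,\dots,m\}$. If $\lambda_1,\dots,\lambda_m$ are the eigenvalues of $x^*x$, put
\[
 Z_t(x)=t_0|x|^2+\sum_{j\ge1}t_j\lambda_{I_j},
 \qquad \phi_t(x)=\E\,Z_t(x)^\beta .
\]
We have $0\le\lambda_i\le m|x|^2$ and $\E Z_t(x)=|x|^2$. Hence $0\le\phi_t\le\psi$, and $t\mapsto\phi_t(x)$ is continuous on $\Delta$. For $c>0$, define
\[
 w_t(s)=st_0+\sum_{j\ge1}\min\{1,st_j\},\qquad
 \Delta_c=\{t\in\Delta: w_t(s)\ge cs^\alpha-2\text{ for all }s>0\}.
\]
Each $\Delta_c$ is closed in $\Delta$.

\begin{lemma}\label{lem:compact}
For every $c>0$, the functions $\phi_t$, $t\in\Delta_c$, lie in a convex set $\cB_c\subset\cA$ that is compact in $\XX$.
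\end{lemma}

\begin{proof}
First let $t\in\Delta_c$ satisfy $t_j=0$ for $j>N$. Then $t_0>0$, since otherwise $w_t$ would be bounded. On $(\C^m)^{\otimes N}$, let $x_{(j)}$ denote $x$ acting in the $j$th factor, and put
\[
 H_t(x)=t_0|x|^2I+\sum_{j=1}^Nt_j\,x_{(j)}^*x_{(j)} .
\]
The eigenvalue distribution of $H_t(x)$ is the law of $Z_t(x)$, so $\phi_t(x)=\tr H_t(x)^\beta$. Let $T(x)$ be the block column whose blocks are $\sqrt{t_j}\,x_{(j)}$ for $1\le j\le N$ and $\sqrt{t_0/m}\,x_{ab}I$ for $1\le a,b\le m$. The map $T$ is complex-linear and $T(x)^*T(x)=H_t(x)$. Thus
\[
 \phi_t(x)=m^{-N}\norm{T(x)}_p^p .
\]
Since $H_t(x)$ is positive definite for $x\ne0$, the function $\phi_t$ is smooth away from zero. Hence $\phi_t\in\cC\cap\XX$.

We next bound its derivatives on the shell $1<|x|<2$, independently of $t$ and $N$. For $z\ge0$,
\begin{equation}\label{eq:power}
 z^\beta=c_\beta\int_0^\infty(1-e^{-sz})s^{-1-\beta}\,ds .
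\end{equation}
Therefore
\begin{equation}\label{eq:laplace}
 \phi_t(x)=c_\beta\int_0^\infty\bigl(1-L(s,x)\bigr)s^{-1-\beta}\,ds,
\end{equation}
where
\[
 L(s,x)=\tr e^{-sH_t(x)}=e^{-st_0|x|^2}\prod_{j=1}^N\tr e^{-st_jx^*x}.
\]
On the shell, $x^*x$ has an eigenvalue at least one. Consequently, for $u\ge0$,
\[
 \tr e^{-ux^*x}\le1-\frac{1-e^{-u}}m\le\exp\Bigl(-\frac{\min\{1,u\}}{2m}\Bigr),
\]
and so
\begin{equation}\label{eq:decay}
 L(s,x)\le e^{-w_t(s)/(2m)}\le3e^{-cs^\alpha/(2m)} .
\end{equation}

For Hermitian matrices $H,B_1,\dots,B_k$, Duhamel's formula expresses the derivative $D^k(\tr e^{-H})[B_1,\dots,B_k]$, up to sign, as a sum over permutations $\pi$ of the integrals of
\[
 \tr\bigl(e^{-u_0H}B_{\pi(1)}e^{-u_1H}\cdots B_{\pi(k)}e^{-u_kH}\bigr)
\]
over the simplex $u_i\ge0$, $\sum u_i=1$, of volume $1/k!$. H\"older's inequality with exponents $1/u_i$ gives
\[
 \bigl|D^k(\tr e^{-H})[B_1,\dots,B_k]\bigr|\le\tr(e^{-H})\prod_{i=1}^k\norm{B_i}_\op .
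\]
The map $H_t$ is a real quadratic polynomial in $x$. Because $\sum_{j\ge0}t_j=1$, its first two derivatives are bounded in operator norm on the shell by a constant depending only on $m$. The chain rule now yields
\[
 \norm{D_x^kL(s,x)}\le C(m,k)\,(s+s^k)\,L(s,x)\qquad(k\ge1).
\]
By \eqref{eq:decay} and $\beta<1$, we may differentiate \eqref{eq:laplace} under the integral. All derivatives of $\phi_t$ of order at most $\ell+1$ are thus bounded on the shell by a constant depending only on $m,p,q,c$.

Let $\cB_c$ be the closed convex hull in $\XX$ of the functions $\phi_t$ with $t\in\Delta_c$ finitely supported. It is contained in $\cA$. It is compact by the derivative bounds, homogeneity, and the Arzel\`a--Ascoli theorem.

Finally, let $t\in\Delta_c$ be arbitrary. Form $t^{(N)}$ by adding $\sum_{j>N}t_j$ to $t_0$ and replacing $t_j$ by zero for $j>N$. Then $w_{t^{(N)}}\ge w_t$, so $\phi_{t^{(N)}}\in\cB_c$. These functions converge pointwise to $\phi_t$, and a subsequence converges in $\cB_c$. Hence $\phi_t\in\cB_c$.
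\end{proof}

\begin{remark}\label{rem:average}
Let $\cB\subset\XX$ be compact and convex, and let $\nu$ be a Borel probability measure on $\Delta$ with $\phi_t\in\cB$ almost everywhere. Then the pointwise average $f=\int\phi_t\,d\nu(t)$ belongs to $\cB$. Indeed, the restrictions of the elements of $\cB$ to a finite set $A\subset E$ form a compact convex subset of $\R^A$, so some element of $\cB$ agrees with $f$ on $A$. By compactness, one element of $\cB$ agrees with $f$ everywhere.
\end{remark}

\begin{lemma}\label{lem:flat}
Let $\delta$ be as in Proposition~\ref{prop:absorb}. For every $c>0$ there is $\eta>0$ such that $\norm{\phi_t-\psi}_\XX\le\delta/2$ whenever $t\in\Delta_c$ and $\sup_{j\ge1}t_j\le\eta$.
\end{lemma}

\begin{proof}
Suppose that $\sup_{j\ge1}t_j\le\eta$ and $|x|=1$. Then $Z_t(x)$ has mean one and variance at most $m\sum_{j\ge1}t_j^2\le m\eta$. Since $|z^\beta-1|\le|z-1|$ for $z\ge0$, we get $|\phi_t(x)-1|\le\sqrt{m\eta}$. Thus $\phi_t\to\psi$ pointwise as $\eta\to0$. By the compactness of $\cB_c$, the convergence also holds in $\XX$.
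\end{proof}

Let $0<\gamma_1<\gamma_2<\cdots$ be the points of a Poisson process of intensity one on $(0,\infty)$, independent of $(I_j)$. Almost surely $\gamma_j/j\to1$, so we may define
\[
 S=\sum_{j\ge1}\gamma_j^{-1/\alpha},\qquad
 \tau=S^{-1}\bigl(0,\gamma_1^{-1/\alpha},\gamma_2^{-1/\alpha},\dots\bigr)\in\Delta .
\]

\begin{lemma}\label{lem:stable}
There is $\kappa\in(0,\infty)$ such that $\E\bigl[S^\beta\phi_\tau(x)\bigr]=\kappa\norm x_q^p$ for all $x\in E$. In particular, $\E S^\beta<\infty$.
\end{lemma}

\begin{proof}
The left-hand side equals $\E W^\beta$, where $W=\sum_j\gamma_j^{-1/\alpha}\lambda_{I_j}$. The exponential formula for a marked Poisson process gives
\[
 \E e^{-sW}=\exp\Bigl(-\frac1m\sum_{i=1}^m\int_0^\infty\bigl(1-e^{-s\lambda_iu^{-1/\alpha}}\bigr)\,du\Bigr)
 =\exp\Bigl(-\frac{\Gamma(1-\alpha)}m\,s^\alpha\norm x_q^q\Bigr).
\]
Apply \eqref{eq:power} and rescale $s$. The resulting integral converges because $0<\beta<\alpha$. The last assertion is the case $x=I$.
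\end{proof}

\begin{lemma}\label{lem:event}
Almost surely, $\tau\in\Delta_c$ for some random $c>0$. Moreover, there is a constant $c_0>0$ such that, for every $\eta>0$, the event
\[
 \{\tau\in\Delta_{c_0}\text{ and }\sup\nolimits_{j\ge1}\tau_j\le\eta\}
\]
has positive probability.
\end{lemma}

\begin{proof}
Almost surely there is $b>0$ with $\tau_j\ge bj^{-1/\alpha}$ for all $j\ge1$. Counting the indices with $s\tau_j\ge1$ gives $w_\tau(s)\ge(bs)^\alpha-1$. This proves the first assertion.

By the strong law of large numbers, for all large integers $N$ the event
\[
 \{|\gamma_j-\gamma_1-j|\le(N+j)/2\text{ for all }j\ge1\}
\]
has positive probability. It is independent of $\gamma_1$. Intersecting it with $\{N\le\gamma_1\le N+1\}$, we see that with positive probability
\begin{equation}\label{eq:event}
 (N+j)/2\le\gamma_j\le2(N+j)\qquad\text{for all }j\ge1 .
\end{equation}
Under \eqref{eq:event}, the sum $S$ is comparable to $N^{1-1/\alpha}$, with constants depending only on $\alpha$. Hence there is $b_0=b_0(\alpha)>0$ such that
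\[
 \frac{b_0}N\Bigl(1+\frac jN\Bigr)^{-1/\alpha}\le\tau_j\le\frac1{b_0N}\qquad(j\ge1).
\]
Every $j\ge1$ with $1+j/N\le(b_0s)^\alpha$ contributes at least $1/N$ to $w_\tau(s)$. There are at least $N((b_0s)^\alpha-1)-1$ such indices, so $w_\tau(s)\ge(b_0s)^\alpha-2$. Take $c_0=b_0^\alpha$, which does not depend on $N$, and then take $N\ge1/(b_0\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $c_0$ be as in Lemma~\ref{lem:event}, and let $\eta$ correspond to $c_0$ in Lemma~\ref{lem:flat}. Let $\Omega_0$ be the event of Lemma~\ref{lem:event} for this $\eta$. Up to a null set, its complement is a disjoint union of events $\Omega_k$, $k\ge1$, such that $\tau\in\Delta_{1/k}$ on $\Omega_k$. Put
\[
 \omega=\E\bigl[1_{\Omega_0}S^\beta\bigr]\in(0,\infty),\qquad
 f_k(x)=\omega^{-1}\E\bigl[1_{\Omega_k}S^\beta\phi_\tau(x)\bigr]\quad(k\ge0).
\]
By Lemma~\ref{lem:stable},
\[
 \frac\kappa\omega\norm x_q^p=f_0(x)+\sum_{k\ge1}f_k(x).
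\]
For $k\ge1$, Lemma~\ref{lem:compact} and Remark~\ref{rem:average} show that $f_k$ is a nonnegative multiple of an element of $\cB_{1/k}$. Thus $f_k\in\cA$. The function $f_0$ is an average of functions $\phi_t$ lying in the compact convex set
\[
 \{f\in\cB_{c_0}:\norm{f-\psi}_\XX\le\delta/2\},
\]
so it belongs to this set as well. Proposition~\ref{prop:absorb} now shows that $x\mapsto\norm x_q^p$ belongs to $\cC$, which is the assertion.
\end{proof}

\begin{remark}
If $x$ is diagonal and $t$ is finitely supported, each value of $Z_t(x)$ is a nonnegative Hermitian form in $x$. The same proof can therefore be run on the diagonal matrices, with $\cC$ replaced by the cone of series $\sum_k|R_kx|^p$. It shows that $\ell_q^m\hookrightarrow\ell_p(\ell_2^m)$ for $0<p<q<2$ and $m<\infty$.
\end{remark}

\section{Euclidean subspaces of matrix spaces}\label{sec:euclid}

In this section $d$ and $n$ are finite. The dimensions of spaces of matrices of constant rank have been bounded by methods of algebraic geometry; see Westwick \cite{Westwick}. Euclidean subspaces, however, need not have constant rank, as the identity
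\[
 \left\lVert\begin{pmatrix}a&b\\0&a\end{pmatrix}\right\rVert_1^2=4|a|^2+|b|^2
\]
shows. For finite $p$ we use a weaker property. It comes from the first term of the expansion at a rank drop, in the spirit of \cite{CHPPR} and \cite[Section~4]{XZL}.

\begin{lemma}\label{lem:drop}
Let $0<p<\infty$ not be an even integer, and let $A,B\in M_n(\C)$. If $t\mapsto\norm{A+tB}_p^p$ is of class $C^\infty$ near $0\in\R$, then $B(\ker A)\subset\ran A$.
\end{lemma}

\begin{proof}
After multiplying on both sides by unitaries, we may assume that $A=A_{11}\oplus0$, with $A_{11}$ invertible of size $h<n$. We must show that the lower right block $B_{22}$ vanishes. Block elimination gives
\[
 A+tB=U(t)\begin{pmatrix}A_{11}+tB_{11}&0\\0&tB_{22}+O(t^2)\end{pmatrix}V(t),
 \qquad U(t),V(t)=I+O(t).
\]
The $n-h$ smallest singular values of $A+tB$ are therefore $|t|s_j(B_{22})+O(t^2)$. The squares of the other $h$ form a group of eigenvalues of $(A+tB)^*(A+tB)$ that stays away from zero. By the holomorphic functional calculus, the sum $v(t)$ of the $p$th powers of these $h$ singular values is analytic near zero. Thus
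\[
 \norm{A+tB}_p^p-v(t)=|t|^p\norm{B_{22}}_p^p+o(|t|^p)
\]
is smooth. By Taylor's formula, a smooth function can be asymptotic to a positive multiple of $|t|^p$ on both sides of zero only if $p$ is an even integer. Hence $B_{22}=0$.
\end{proof}

\begin{proposition}\label{prop:space}
Let $E\subset M_n(\C)$ be a complex subspace such that $B(\ker A)\subset\ran A$ for all $A,B\in E$ with $A\ne0$. Then $\dim E\le n$.
\end{proposition}

\begin{proof}
We recall Hopf's lemma: if a bilinear map $U\times V\to W$ of nonzero finite-dimensional complex spaces has no zero divisors, then
\[
 \dim U+\dim V-1\le\dim W .
\]
Indeed, the kernel of the induced map on $U\otimes V$ has codimension at most $\dim W$. Its projectivization misses the Segre variety, which has dimension $\dim U+\dim V-2$.

Assume $E\ne0$, and choose $v\in\C^n$ with $Ev\ne0$. Put $E_v=\{A\in E:Av=0\}$, so that $\dim E=\dim Ev+\dim E_v$. If $E_v=0$, we are done. Otherwise let $0\ne A\in E_v$. The hypothesis gives $Ev\subset\ran A$, so $w^*A\ne0$ for every nonzero $w\in Ev$. Therefore $(\bar w,A)\mapsto w^*A$ is a bilinear map without zero divisors on $\overline{Ev}\times E_v$. Its values are row vectors annihilating $v$, and these form a space of dimension $n-1$. Hopf's lemma gives $\dim E-1\le n-1$.
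\end{proof}

The operator norm does not detect small singular values directly, and it requires a different argument.

\begin{proposition}\label{prop:op}
If $T:\C^d\to M_n(\C)$ is linear and $\norm{T(x)}_\op=|x|$ for all $x$, then $d\le n$.
\end{proposition}

\begin{proof}
Assume $d\ge2$. Put $x\cdot y=\sum_ix_iy_i$ and $S(y)=T(\bar y)^*$, which is complex-linear in $y$. The maps $T$ and $S$ have the same maximal rank $r\ge1$. Since $S(y)T(x)$ has rank at most $r$,
\[
 \det\bigl(\lambda I-S(y)T(x)\bigr)=\lambda^{n-r}\bigl(\lambda^r+\dots+(-1)^rP(x,y)\bigr),
\]
where the coefficients are polynomials in $(x,y)$. If $\rank T(x)=r$, then $P(x,\bar x)>0$; thus $P\not\equiv0$.

By hypothesis, $|x|^2$ is an eigenvalue of $T(x)^*T(x)$. Hence the polynomial
\[
 \det\bigl((x\cdot y)I-S(y)T(x)\bigr)
\]
vanishes when $y=\bar x$, and so it vanishes identically. Cancelling $(x\cdot y)^{n-r}$, we find that $x\cdot y$ divides $P$. The polynomial $x\cdot y$ is irreducible because $d\ge2$. Write
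\[
 P=(x\cdot y)^kP_1,\qquad k\ge1,
\]
with $P_1$ not divisible by $x\cdot y$.

The irreducible hypersurface $\{x\cdot y=0\}$ projects onto both factors $\C^d$. Each of the conditions $P_1\ne0$, $\rank T(x)=r$, and $\rank S(y)=r$ therefore defines a nonempty Zariski-open subset of it. Choose a point $(x_0,y_0)$ of the hypersurface satisfying all three. Then choose an open neighborhood $U\times V$ of this point in $\C^d\times\C^d$ on which $P_1$, a fixed $r\times r$ minor of $T(x)$, and a fixed $r\times r$ minor of $S(y)$ do not vanish.

For $(x,y)\in U\times V$, factor $T(x)=T_1T_2$ and $S(y)=S_1S_2$ through $\C^r$. Then $P(x,y)=\det(S_2T_1)\det(T_2S_1)$. Consequently, on $U\times V$,
\begin{equation}\label{eq:incidence}
 x\cdot y=0\iff \ran T(x)\cap\ker S(y)\ne0\ \text{ or }\ \ran S(y)\cap\ker T(x)\ne0 .
\end{equation}
This statement is symmetric under the exchange of $(T,x)$ with $(S,y)$. We may thus assume that there is a nonzero $w\in\ran T(x_0)\cap\ker S(y_0)$. Put
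\[
 F=\{x\in U:w\in\ran T(x)\},\qquad G=\{y\in\C^d:S(y)w=0\}.
\]
On $V$, a fixed set of $r$ rows of $S(y)$ spans its row space. Near $y_0$, the linear space $G$ is therefore cut out by $r$ linear equations, and $\dim G\ge d-r$. On $U$, a fixed set of $r$ columns of $T(x)$ spans its range. The condition $w\in\ran T(x)$ amounts to the vanishing of the $n-r$ minors that border the chosen minor by $w$ and one further row. Hence the analytic set $F$ has dimension at least $d-(n-r)$ at $x_0$.

By \eqref{eq:incidence}, $x\cdot y=0$ for $x\in F$ and $y\in G\cap V$, and by linearity for all $y\in G$. Thus $F$ lies in the annihilator of $G$, which has dimension at most $r$. We conclude that $d-n+r\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
For $d\le n$, use the first row. Conversely, let $T:\ell_2^d\to\Sp_p^n$ be an isometry. If $p=\infty$, apply Proposition~\ref{prop:op}. If $p<\infty$ and $x\ne0$, then $\norm{Tx+tTy}_p^p=|x+ty|^p$ is smooth near $t=0$. By Lemma~\ref{lem:drop}, the range of $T$ satisfies the hypothesis of Proposition~\ref{prop:space}.
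\end{proof}

For even $p$, the function $\norm{\cdot}_p^p$ is a real polynomial, and smoothness gives no information. We can prove the following.

\begin{proposition}\label{prop:even}
For each $n$, only finitely many $p$ satisfy $\ell_2^{n+1}\hookrightarrow\Sp_p^n$. If $\ell_2^d\hookrightarrow\Sp_4^n$, then $d\le\sqrt2\,n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:hilbert}, the exponents in the first assertion are even integers. An isometry $T_p:\ell_2^{n+1}\to\Sp_p^n$ satisfies $n^{-1/p}|x|\le\norm{T_px}_\op\le|x|$. If such maps existed for arbitrarily large $p$, a limit point of them would contradict Proposition~\ref{prop:op}.

Now let $T:\ell_2^d\to\Sp_4^n$ be an isometry, and write $X=Tx$ and $Y=Ty$. Comparing the coefficients of $|z|^2$ in $\norm{X+zY}_4^4=|x+zy|^4$ gives
\[
 \Tr(X^*XY^*Y)+\Tr(XX^*YY^*)=|x|^2|y|^2+|\ip xy|^2 .
\]
The assignment $xx^*\mapsto X^*X\oplus XX^*$ extends to a real-linear map $\Phi$ on the Hermitian $d\times d$ matrices. By bilinearity, the identity becomes $\norm{\Phi a}_2^2=\Tr(a^2)+(\Tr a)^2$. Thus $\Phi$ is injective, and $d^2\le2n^2$.
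\end{proof}

\section{Consequences for the embedding problem in \cite{CPS}}\label{sec:class}

It remains to show that Theorem~\ref{thm:embed} accounts for all embeddings with $q\notin\{p,2\}$. The next proposition mostly collects known obstructions. The argument for $2<p<\infty$ is that of \cite[Theorem~2.16]{CPS}, which combines results of Hein\"avaara \cite{Heinavaara} and Dor \cite{Dor}. For $p=\infty$, the cases $q=1$ and $q>2$ are in \cite{Ray}, and the perturbation argument for $1<q<2$ follows the finite-dimensional one in \cite{CHPPR}. We include short proofs.

\begin{proposition}\label{prop:plane}
Let $0<p,q\le\infty$. If $\ell_q^2\hookrightarrow\Sp_p^\infty$, then $q=p$, or $q=2$, or $p<q<2$.
\end{proposition}

\begin{proof}
Let $A,B$ be the images of the unit vectors, so that $\norm{A+zB}_p=\norm{(1,z)}_q$ for $z\in\C$.

Suppose first that $p\le2$. The range $q>2$ is excluded by \eqref{eq:XZL1}. The Clarkson--McCarthy inequality \cite{McCarthy},
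\[
 \norm{A+B}_p^p+\norm{A-B}_p^p\le2\bigl(\norm A_p^p+\norm B_p^p\bigr),
\]
gives $2^{p/q}\le2$; see \cite[Theorem~2.17]{CPS}. Hence $p\le q\le2$.

Let $2<p<\infty$. By \cite[Corollary~1.4]{Heinavaara}, the real span of any two elements of $\Sp_p^\infty$ is isometric to a subspace of a real $L_p$ space. There are thus $f,g\in L_p$ of norm one with
\[
 \int|f+tg|^p=\norm{(1,t)}_q^p\qquad(t\in\R).
\]
The left-hand side is of class $C^2$, with second derivative $p(p-1)\int|f|^{p-2}g^2$ at zero. This excludes $q<2$. If $q>2$, that derivative vanishes, so $fg=0$, and $t=1$ gives $q=p$.

Finally, let $p=\infty$. The triangle inequality forces $q\ge1$.

If $q=1$ and $|\zeta|=1$, the compact operator $A+\zeta B$ attains its norm $2$ at a unit vector $v$. Then $Av=\zeta Bv$ and $|Av|=1$, so $A^*Av=v$ and $A^*Bv=\bar\zeta v$. Every unimodular number would be an eigenvalue of the compact operator $A^*B$, which is impossible.

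If $1<q<2$, note that $1$ is an isolated eigenvalue of $A^*A$ of finite multiplicity. By Rellich's theorem \cite[Chapter~VII, \S3]{Kato}, the eigenvalues of $(A+tB)^*(A+tB)$ near $1$ are given, for small real $t$, by finitely many analytic functions. One of them is the largest on some interval $[0,\varepsilon)$, where it equals $(1+t^q)^{2/q}$. This contradicts its analyticity at zero.

If $2<q<\infty$, put $V=\ker(I-A^*A)$ and $W=\ker(I-AA^*)$. For a unit vector $v\in V$, averaging $|Av+zBv|^2$ over $\arg z$ gives
\[
 1+|z|^2|Bv|^2\le(1+|z|^q)^{2/q}=1+o(|z|^2).
\]
Hence $BV=0$, and in the same way $B^*W=0$. Thus $A+zB$ is the direct sum of a unitary $V\to W$ and an operator $V^\perp\to W^\perp$ whose norm is less than one for small $z$. It follows that $\norm{A+zB}_\op=1$ for small $z$, a contradiction.
\end{proof}

The next result shows that $m$ must be finite in Theorem~\ref{thm:embed}. For $p\ge1$ it is contained in the proof of \cite[Theorem~2.18]{CPS}. The argument below, a dichotomy of Kadec--Pe\l czy\'nski type, also covers $p<1$.

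\begin{proposition}\label{prop:infinite}
If $0<p<q<2$, then $\ell_q\not\hookrightarrow\Sp_p^\infty$.
\end{proposition}

\begin{proof}
Suppose that $T$ is an isometry, and let $Y\subset\ell_q$ consist of the vectors with first coordinate zero. We have $\norm{Te_j}_2\le\norm{Te_j}_p=1$. Averaging over signs, we find for each $N$ a vector $y=\sum_{j=2}^{N+1}\pm e_j$ with
\[
 \norm{Ty}_\op\le\norm{Ty}_2\le N^{1/2},\qquad\norm y_q=N^{1/q}.
\]
Since $q<2$, there are unit vectors $y_k\in Y$ whose images $B_k=Ty_k$ satisfy $\norm{B_k}_\op\to0$ and $\norm{B_k}_p=1$.

We claim that $\norm{A+B_k}_p^p\to\norm A_p^p+1$ for every $A\in\Sp_p^\infty$. If $A$ has finite rank $r$, then $s_j(A+B_k)\to s_j(A)$ for $j\le r$, while
\[
 s_{j+r}(B_k)\le s_j(A+B_k)\le s_{j-r}(B_k)\qquad(j>r).
\]
Hence $\sum_{j>r}s_j(A+B_k)^p$ lies between $1-2r\norm{B_k}_\op^p$ and $1$, and the claim holds for $A$. The general case follows because finite-rank operators are dense and $\norm{\cdot}_p^p$ is uniformly continuous on bounded sets. For $p<1$, this continuity comes from the inequality $\norm{X+X'}_p^p\le\norm X_p^p+\norm{X'}_p^p$ of \cite{McCarthy}.

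Taking $A=Te_1$ gives $2^{p/q}=2$, contrary to $p<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (1), sufficiency is Theorem~\ref{thm:embed}. Conversely, suppose that $\Sp_q^m\hookrightarrow\Sp_p^n$ with $q\notin\{p,2\}$. The diagonal operators in $\Sp_q^m$ contain $\ell_q^2$, and $\Sp_p^n\subset\Sp_p^\infty$. Proposition~\ref{prop:plane} therefore gives $p<q<2$. Then \eqref{eq:XZL2} forces $n=\infty$. If $m$ were infinite, the diagonal of $\Sp_q^m$ would be $\ell_q$, contradicting Proposition~\ref{prop:infinite}.

For (2), identify $\Sp_2^m$ with $\ell_2^{m^2}$. The first row gives an embedding when $n\ge m^2$, for every $p$. If $n<m^2$, then $n$ is finite and $\Sp_2^m$ contains $\ell_2^{n+1}$, so Theorem~\ref{thm:hilbert} applies. The assertion about $\ell_q^2$ follows from Proposition~\ref{prop:plane}, Theorem~\ref{thm:embed}, and the row embedding.
\end{proof}

\begin{corollary}
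Let $0<p,q\le\infty$. Then $\Sp_q^\infty\hookrightarrow\Sp_p^\infty$ if and only if $q=p$ or $q=2$.
\end{corollary}

\begin{proof}
Take $m=n=\infty$ in Theorem~\ref{thm:main}(1), and use the row embedding for $q=2$.
\end{proof}

The embedding problem of \cite{CPS} is thus solved whenever the source is not a Hilbert space, and whenever the target is infinite-dimensional. In the remaining case \eqref{eq:open}, Proposition~\ref{prop:even} rules out an embedding for all sufficiently large $p$ once $m$ is fixed, and for $p=4$ when $n<m^2/\sqrt2$. We do not know whether $\ell_2^{n+1}\hookrightarrow\Sp_p^n$ holds for some $n$ and some even $p\ge4$.

\end{document}
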